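\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sk}{\mathsf{k}}
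\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Moments of one-level densities without the Riemann Hypothesis]{Moments of one-level densities of holomorphic cusp forms in the level aspect without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the centered moments of the one-level density for the even and the odd newforms of fixed weight and large prime level, without assuming the Generalized Riemann Hypothesis (GRH). For even $n$ and Fourier support in $(-2/n,2/n)$, the $n$th moment tends to its orthogonal random matrix value as the level runs through all primes. For odd $n$ the same holds along a set of primes of density one, and along all primes for support in $(-2/(n+1),2/(n+1))$. Cohen et al.\ reached the range $(-2/n,2/n)$ under GRH for cusp form and Dirichlet $L$-functions. We need no hypothesis on the former. For the latter we use the zero-free half-plane recently proved by OpenAI, together with a large sieve for integers free of small prime factors.
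\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical perspectives}
Katz and Sarnak \cite{KS} predict that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. For newforms of fixed weight and large level the group is $\SO(\mathrm{even})$ or $\SO(\mathrm{odd})$, according to the root number. Iwaniec, Luo and Sarnak \cite{ILS} confirmed this for the mean of the one-level density, with Fourier support in $(-2,2)$. Centered moments were introduced by Hughes and Rudnick \cite{HR}. For this family the $n$th one was computed by Hughes and Miller \cite{HM} for support in $(-\frac1{n-1},\frac1{n-1})$, and by Cohen et al.\ \cite[Theorem 1.1]{C+} for support in $(-\frac2n,\frac2n)$. These theorems on newforms assume GRH both for automorphic and for Dirichlet $L$-functions.

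Later work has gone in two directions. The first keeps GRH and adds an average over the level. For the full family with harmonic weights, Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$ for the mean. After work of Cheek et al.\ \cite{CGJMT}, Chandee, Lee and Li \cite{CLL} reached total support $4$ for all moments. Chandee, Li and Milinovich \cite{CLM} separated the two signs for the mean, with support in $(-3,3)$. The second direction gives up GRH. Devin, Fiorilli and S\"odergren \cite{DFS} used zero density estimates to evaluate the harmonically weighted mean over the full family of prime level. Their support is $(-\Theta_k,\Theta_k)$, where $1.866\le\Theta_k<2$.

Here we remove GRH from the theorem of \cite{C+}. We separate the signs and count the forms without weights. For even $n$ we lose neither support nor levels.

\subsection{Number theory setup}
Fix an even weight $k\ge2$ and let $N$ be prime. Let $H_k^*(N)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(N)$, and let $H_k^\pm(N)$ be the subset with root number $\epsilon_f=\pm1$. For $\bullet\in\{+,-,*\}$ we write $\langle\,\cdot\,\rangle_\bullet$ for the unweighted average over $H_k^\bullet(N)$.

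Let $\mathcal S_{ec}(\R)$ be the space of even Schwartz functions $\phi$ for which $\hphi(y)=\int\phi(x)e^{-2\pi\ii xy}dx$ has compact support. Such a $\phi$ is entire. Write the nontrivial zeros of $L(s,f)$ as $\frac12+\ii\gamma_f$, where $\gamma_f$ may be complex. With $R=k^2N$, put
\[
D(f;\phi)=\sum_{\gamma_f}\phi\Big(\frac{\log R}{2\pi}\gamma_f\Big),\qquad
\mathcal D_n^\bullet(N;\phi)=\Big\langle\big(D(\cdot\,;\phi)-\langle D(\cdot\,;\phi)\rangle_\bullet\big)^n\Big\rangle_\bullet .
\]

\subsection{Random matrix theory setup}
For $U\in\SO(M)$ with eigenvalues $e^{\ii\theta_1},\dots,e^{\ii\theta_M}$, let
\[
Z(U;\phi)=\sum_{l=1}^M\sum_{j\in\Z}\phi\Big(\frac M{2\pi}(\theta_l+2\pi j)\Big).
\]
Let $\mathcal Z_n(M;\phi)$ be its $n$th centered moment for Haar probability measure. We write $\lim^+$ and $\lim^-$ for limits through even and odd $M$.

\subsection{Main results}

\begin{thm}\label{thm:main}
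Let $k,n\ge2$ with $k$ even, and let $\phi\in\mathcal S_{ec}(\R)$ with $\supp\hphi\subset(-\frac2n,\frac2n)$. If $n$ is even, then
\begin{equation}\label{eq:main}
\lim_{\substack{N\to\infty\\ N\ \mathrm{prime}}}\mathcal D_n^\pm(N;\phi)=\sideset{}{^\pm}\lim_{M\to\infty}\mathcal Z_n(M;\phi).
\end{equation}
If $n$ is odd, then \eqref{eq:main} holds along a set of primes of relative density one, depending on $k$, $n$ and $\phi$. It holds along all primes if $\supp\hphi\subset(-\frac2{n+1},\frac2{n+1})$.
\end{thm}

This follows from formulae for mixed moments. Let $[n]=\{1,\dots,n\}$ and $\vec\phi=(\phi_1,\dots,\phi_n)$, where $\phi_i\in\mathcal S_{ec}(\R)$, $\supp\hphi_i\subset[-\sigma_i,\sigma_i]$ and $\sigma_i>0$. Call $\vec\phi$ \emph{admissible} if $\sum_i\sigma_i<2$. Call it \emph{balanced} if $[n]=I_1\sqcup I_2$ with $\sum_{i\in I_1}\sigma_i<1$ and $\sum_{i\in I_2}\sigma_i<1$. Put $\mu_\phi=\hphi(0)+\frac12\phi(0)$ and
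\[
\cM^\bullet(N;\vec\phi)=\Big\langle\prod_{i=1}^n\big(D(\cdot\,;\phi_i)-\mu_{\phi_i}\big)\Big\rangle_\bullet .
\]
For $J\subset[n]$ define
\begin{align*}
\cG(J)&=\sum_{\text{pairings of }J}\ \prod_{\text{pairs }\{i,j\}}2\int_\R|y|\hphi_i(y)\hphi_j(y)\,dy,\\
\cT(J)&=\frac{(-2)^{|J|}}2\int_{\sum_{j\in J}y_j>1}\ \prod_{j\in J}\sgn(y_j)\hphi_j(y_j)\,dy_j,
\end{align*}
with $\cG(\emptyset)=1$ and $\cT(\emptyset)=0$. Finally set
\[
\cM^\pm(\vec\phi)=\cG([n])\pm\sum_{J\subset[n]}\cG([n]\setminus J)\,\cT(J).
\]

\begin{thm}\label{thm:NT}
If $\vec\phi$ is balanced, then $\cM^\pm(N;\vec\phi)\to\cM^\pm(\vec\phi)$ as $N\to\infty$ through all primes. If $\vec\phi$ is admissible, then
\[
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{\substack{N\le x\\ N\ \mathrm{prime}}}\big|\cM^\pm(N;\vec\phi)-\cM^\pm(\vec\phi)\big|=0 .
\]
\end{thm}

The finitely many levels at which the family is empty are omitted from this sum.

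\begin{thm}\label{thm:RMT}
If $\vec\phi$ is admissible, then
\[
\sideset{}{^\pm}\lim_{M\to\infty}\E_{\SO(M)}\prod_{i=1}^n\big(Z(U;\phi_i)-\mu_{\phi_i}\big)=\cM^\pm(\vec\phi).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A tuple of $j$ copies of $\phi$ is balanced when $\supp\hphi\subset(-1/\lceil j/2\rceil,1/\lceil j/2\rceil)$. This holds for every $j<n$. Hence the moments of order less than $n$ are bounded, and $\langle D(\cdot\,;\phi)\rangle_\pm\to\mu_\phi$. By the binomial theorem, $\mathcal D_n^\pm(N;\phi)=\cM^\pm(N;(\phi,\dots,\phi))+o(1)$. The same reasoning applies to $\SO(M)$. The tuple of $n$ copies is admissible. It is balanced if $n$ is even or if $\supp\hphi\subset(-\frac2{n+1},\frac2{n+1})$. Now apply Theorems \ref{thm:NT} and \ref{thm:RMT}.
\end{proof}

The proof of Theorem \ref{thm:NT} uses the theorem of the preprint \cite{OAI} that Dirichlet $L$-functions do not vanish in $\re s>7/8$. It enters in Lemma \ref{lem:Littlewood} and in Section \ref{sec:real}, and any fixed zero-free half-plane would serve. For the full family it is not needed.

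\begin{thm}\label{thm:full}
Both assertions of Theorem \ref{thm:NT} hold for $\cM^*(N;\vec\phi)$, with limit $\cG([n])$. The proof does not use \cite{OAI}.
\end{thm}

\begin{rem}
The closed formula of \cite[Theorem 1.2]{C+} is stated for support up to $1/\lceil n/2\rceil$. Theorem \ref{thm:main} covers that range along all primes, for both parities of $n$. We have not been able to treat all primes when $n$ is odd and the support lies between $2/(n+1)$ and $2/n$, and we do not go beyond $2/n$.
\end{rem}

\subsection{Proof sketch and structure of the paper}
After the explicit formula and the Petersson formula, the root number contributes Kloosterman sums, which we expand in Dirichlet characters as in \cite{ILS,HM,C+}. Under GRH each nonprincipal character is small on its own. Without GRH, the large sieve at best bounds their total by the order of the main term.

Two observations supply the missing saving. First, we group the characters by the primitive character $\chi$ that induces them. The sum over the induced characters is essentially $L(1-2s,\chi^2)$, which is $O(\log\log N)$ near $\re s=0$, apart from a pole when $\chi$ is real. Second, the large sieve over primitive characters gains a logarithm on integers without small prime factors. For a balanced tuple, everything except the polar terms is then $O((\log\log N)^4/\log N)$. The polar term of the trivial character is the main term, and a zero density estimate disposes of the other real characters.

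For an unbalanced tuple, the level itself serves as the second variable in the large sieve. The harder point is then to remove the harmonic weights, which requires a bound for the absolute moments of $D(f;\phi)$. We obtain it from a mean value theorem over levels (Proposition \ref{prop:MV}).

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:reduction} reduces Theorems \ref{thm:NT} and \ref{thm:full} to three propositions, which are proved in Sections \ref{sec:root} and \ref{sec:mean}. Section \ref{sec:RMT} proves Theorem \ref{thm:RMT}. Sections \ref{sec:MV} and \ref{sec:HB} are not needed for even $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Fix an admissible $\vec\phi$. Choose $0<\delta<1/10$ with $\sum_i\sigma_i\le2-2\delta$. If $\vec\phi$ is balanced, require also that $\sum_{i\in I_j}\sigma_i\le1-2\delta$ for $j=1,2$. Let $0<\eta\le\delta/(100n)$. At the end of the proof we let $\eta\to0$.
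\begin{enumerate}
\item $Q$ is the power of $2$ with $Q<N<2Q$, and $\E_N$ is the average over the primes of $(Q,2Q)$. We put $z=Q^\eta$, $\LL=\log R$ and $\LL_2=\log\log Q$.
\item $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $k,\vec\phi,\delta,\eta,\eps$, but \emph{the constant in $O(\eta)$ does not depend on $\eta$}. A quantity is \emph{negligible} if it is $O_A(Q^{-A})$ for every $A$.
\item An integer is \emph{rough} if it has no prime factor $\le z$. A sequence $\alpha$ has \emph{length} $X$ if it is supported on $[1,X]$. It is \emph{tame} if $\alpha(m)\ll Q^\eps$.
\item $\chi$ is always a primitive Dirichlet character, possibly the trivial one, and $q$ is its conductor. We write $e(x)=e^{2\pi\ii x}$ and $t=\im s$. The divisor function is $\tau$, and $*$ is Dirichlet convolution.
\end{enumerate}

\subsection{Analytic preliminaries}

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:QRH}
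No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\re s>7/8$.
\end{thm}

The next lemma is proved by Littlewood's method.

\begin{lem}\label{lem:Littlewood}
Let $\psi$ be any character of modulus at most $Q^6$. If $\re w\ge1-2/\LL_2$, $|w-1|\ge1/\LL_2$ and $|\im w|\le Q^2$, then $L(w,\psi)\ll\LL_2$.
\end{lem}

\begin{proof}
This is trivial for $\re w\ge1+1/\LL_2$. For the other $w$, put $x=(\log Q)^{20}$. By Theorem \ref{thm:QRH} we have $(L'/L)(u,\psi)\ll\log(Q+|u|)$ on $\re u=9/10$. Moving the Mellin integral for $\sum\Lambda(m)\psi(m)m^{-w}e^{-m/x}$ to this line gives
\[
\frac{L'}{L}(w,\psi)\ll\sum_m\frac{\Lambda(m)e^{-m/x}}{m^{1-2/\LL_2}}+|\Gamma(1-w)|\,x^{2/\LL_2}+x^{-1/20}\log Q\ll\LL_2 .
\]
Now integrate along a path of length $O(1/\LL_2)$, inside the region, from $w$ to the line $\re w=1+1/\LL_2$.
\end{proof}

\begin{lem}[{Heath-Brown \cite[Theorem 3]{HB2}}]\label{lem:HB}
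Let $\frac12<\beta\le1$ and $Z,T\ge1$. The $L$-functions of the real primitive characters of conductor at most $Z$ have altogether
\[
\ll (ZT)^\eps Z^{3(1-\beta)/(2-\beta)}T^{(3-2\beta)/(2-\beta)}
\]
zeros with $\re s\ge\beta$ and $|t|\le T$.
\end{lem}

For a character $\psi$ modulo $b$, let $G_\psi(m)=\sum_{x\bmod b}\psi(x)e(mx/b)$ and $G_\psi=G_\psi(1)$. Suppose $\psi$ modulo $qr$ is induced by $\chi$. Then $G_\psi=0$ unless $r$ is squarefree and prime to $q$. In that case
\begin{equation}\label{eq:Gauss}
G_\psi(m)=\chi(r)\overline\chi(m)G_\chi\,\mu(r)\sum_{d\mid(m,r)}\mu(d)d .
\end{equation}
Put $\cJ(y)=2\pi yJ_{k-1}(4\pi y)$, so that $\cJ(y)\ll y^2$. The Mellin transform of the Bessel function gives
\begin{equation}\label{eq:Mellin}
\cJ(y)=\frac1{2\pi\ii}\int_{(-1+\eta)}\gamma(s)y^{-2s}ds,\qquad\gamma(s)=(2\pi)^{-2s}\frac{\Gamma(k/2+s)}{\Gamma(k/2-s)} .
\end{equation}
By Stirling's formula, $\gamma(s)\ll(1+|t|)^{2\re s}$ for $-1+\eta\le\re s\le\frac12$.

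\subsection{Automorphic preliminaries}
Sums over $f$ run over $H_k^*(N)$. The Hecke eigenvalues satisfy $|\lambda_f(m)|\le\tau(m)$, and $\epsilon_f=-\ii^k\sqrt N\lambda_f(N)$ by \cite[(3.5)]{ILS}. For a finitely supported sequence $\alpha$, write
\[
\alpha[f]=\sum_m\frac{\alpha(m)\lambda_f(m)}{\sqrt m},\qquad\alpha_d(m)=\alpha(dm).
\]
If $\alpha$ has length $Q$, the Hecke relations give
\begin{equation}\label{eq:Hecke}
\alpha[f]\,\beta[f]=\sum_d\frac1d(\alpha_d*\beta_d)[f],\qquad(\alpha*\beta)[f]=\sum_d\frac{\mu(d)}d\alpha_d[f]\,\beta_d[f].
\end{equation}

Let $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$, and let $Z_f$ be the value at $s=1$ of $\sum_\ell\lambda_f(\ell^2)\ell^{-s}$. Then $\omega_f\ll N^{-1+\eps}$ by \cite{HL}. By \cite[Lemma 2.5]{ILS}, the product $\omega_fZ_f$ does not depend on $f$ and is asymptotic to $12/((k-1)N)$. Since $|H_k^\pm(N)|\sim(k-1)N/24$, every function $F$ satisfies
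\begin{equation}\label{eq:weights}
\langle F\rangle_\pm=(1+o(1))\sum_f\omega_fZ_f(1\pm\epsilon_f)F(f),\qquad\langle F\rangle_*=(1+o(1))\sum_f\omega_fZ_fF(f).
\end{equation}
For $N\nmid u$ and $N^2\nmid v$, the Petersson formula for newforms (\cite[Proposition 2.8]{ILS}; see also \cite[Lemma 2.3]{DFS}) states that
\begin{equation}\label{eq:Pet}
\sum_f\omega_f\lambda_f(u)\lambda_f(v)=\one_{u=v}+2\pi\ii^k\sum_{N\mid b}\frac{S(u,v;b)}bJ_{k-1}\Big(\frac{4\pi\sqrt{uv}}b\Big)+O\Big(\frac{(uv)^\eps}{N\,(v,N)}\Big).
\end{equation}

\begin{lem}\label{lem:LS}
Let $\alpha,\beta$ be tame, of lengths $X_1,X_2\le Q$. Then
\[
\sum_f\omega_f\,\alpha[f]\,\beta[f]=\sum_u\frac{\alpha(u)\beta(u)}u+O\big(Q^{-1+\eps}\sqrt{X_1X_2}\big).
\]
In particular $\sum_f\omega_f|\alpha[f]|^2\ll Q^\eps$.
\end{lem}

\begin{proof}
This is the standard large sieve for the family. Apply \eqref{eq:Pet} and discard $b>Q^{10}$ by Weil's bound. For $b\ge N$, Cauchy's inequality and orthogonality modulo $b$ give $|\sum_{u,v\le Q}x_uy_vS(u,v;b)|\le b\|x\|_2\|y\|_2$. Expanding $J_{k-1}$ in its power series, we find that each remaining $b$ contributes $O(Q^\eps\sqrt{X_1X_2}/b)$.
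\end{proof}

The root number gives rise to the kernel
\[
K(m)=\sum_{N\nmid b}S(m\overline N,1;b)\,\cJ\Big(\frac{\sqrt m}{b\sqrt N}\Big).
\]

\begin{lem}\label{lem:root}
If $c$ is tame of length $Q^2$, then $\sum_f\omega_f\epsilon_f\,c[f]=\sum_mc(m)K(m)/m+O(Q^{-1/5})$.
\end{lem}

\begin{proof}
Let $N\nmid m$. Then $S(m,N;bN)$ vanishes if $N\mid b$, and otherwise equals $-S(m\overline N,1;b)$. Hence \eqref{eq:Pet} with $(u,v)=(m,N)$ gives
\[
\sum_f\omega_f\epsilon_f\lambda_f(m)=\frac{K(m)}{\sqrt m}+O(N^{-3/2+\eps}).
\]
If $N\mid m$, both the left side and $K(m)/\sqrt m$ are $O(N^{-1/4+\eps})$, the latter by Weil's bound. Multiply by $c(m)/\sqrt m$ and sum.
\end{proof}

\begin{lem}\label{lem:good}
There is $\kappa>0$ such that all but $O(z)$ forms $f$ satisfy
\[
Z_f=W(f)+O(Q^{-\kappa}),\qquad\text{where}\quad W(f)=\sum_{\ell\le\sqrt z}\frac{\lambda_f(\ell^2)}\ell,
\]
and also $\sum_{p\le x}\lambda_f(p^2)\log p\ll xQ^{-\kappa}$ for $\sqrt z\le x\le Q$.
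\end{lem}

\begin{proof}
The lifts $\mathrm{sym}^2f$ are distinct cuspidal representations of conductor $N^2$. They satisfy the Ramanujan bound and share their archimedean component. By Kowalski and Michel \cite[Theorem 2]{KM}, there is therefore $C\ge1$ such that, for $0<\theta\le1/4$ and $T\ge2$, their $L$-functions have altogether $O(T^CQ^{C\theta})$ zeros in $\re s\ge1-\theta$, $|t|\le T$. Take $\theta=\eta/(2C)$ and $T=Q^\theta$, and discard the $O(z)$ forms with such a zero.

For the other forms, the Borel--Carath\'eodory and three circles theorems show that $L(s,\mathrm{sym}^2f)$ and its logarithmic derivative are $O(Q^\eps)$ in $\re s\ge1-\theta/2$, $|t|\le T/2$. Since $\sum\lambda_f(\ell^2)\ell^{-s}=L(s,\mathrm{sym}^2f)/(\zeta(2s)(1-N^{-2s}))$, both claims follow from Perron's formula truncated at height $T/2$.
\end{proof}

\subsection{Density and moment sums}
Write $-(L'/L)(s,f)=\sum\Lambda_f(m)m^{-s}$. Then $\Lambda_f(p)=\lambda_f(p)\log p$ for all $p$, and $\Lambda_f(p^\nu)=(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2}))\log p$ for $p\ne N$ and $\nu\ge2$. The explicit formula \cite[(4.11)]{ILS}, which is unconditional, gives
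\begin{equation}\label{eq:explicit}
D(f;\phi_i)=\hphi_i(0)-\frac2\LL\sum_m\frac{\Lambda_f(m)}{\sqrt m}\hphi_i\Big(\frac{\log m}\LL\Big)+O(1/\LL),
\end{equation}
with an error term independent of $f$. The constants $-\log p$ in $\Lambda_f(p^2)$ contribute $\frac12\phi_i(0)+O(1/\LL)$. Let $w_i$ be the sequence supported on the primes $p>z$ with
\[
w_i(p)=-\frac{2\log p}\LL\,\hphi_i\Big(\frac{\log p}\LL\Big).
\]
We split the remaining terms as
\begin{equation}\label{eq:split}
D(f;\phi_i)-\mu_{\phi_i}=P_i(f)+B_i(f)+E_i(f).
\end{equation}
Here $P_i(f)=w_i[f]$. The term $B_i(f)$ collects the prime powers $m\le z$ and the two errors $O(1/\LL)$. The term $E_i(f)$ collects the prime powers $p^\nu>z$ with $\nu\ge2$. We have $E_i(f)\ll1$ for all $f$. After decreasing $\kappa$, we have $E_i(f)\ll Q^{-\kappa}$ for the forms in Lemma \ref{lem:good}.

For $J\subset I\subset[n]$, let $a_J$ be the Dirichlet convolution of the $w_j$ with $j\in J$. Use \eqref{eq:Hecke} to write $W(f)\prod_{i\notin I}B_i(f)=b_I[f]$, and put
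\[
c_{I,J}=b_I*a_J,\qquad\cH(f)=\prod_{i=1}^n\big(1+|P_i(f)|+|B_i(f)|\big).
\]
The sequence $a_J$ is bounded and supported on rough integers. The sequence $b_I$ is tame, has length $z^{n+1}\le Q^{\delta/50}$, and involves only primes $\le z$. Hence $c_{I,J}$ is tame of length $Q^{2-\delta}$, and $c_{I,J}[f]=b_I[f]\,a_J[f]$.

Let $\xi_1,\dots,\xi_n$ be commuting variables with $\xi_i^2=0$. Put $\xi^J=\prod_{j\in J}\xi_j$ and $\mathbf w_p=\sum_i\xi_iw_i(p)$. For any multiplicative function $g$,
\begin{equation}\label{eq:gen}
\sum_J\xi^J\sum_ma_J(m)g(m)=\prod_p\sum_{\nu\ge0}\frac{g(p^\nu)\mathbf w_p^\nu}{\nu!}.
\end{equation}

\section{Proof of Theorem \ref{thm:NT} assuming Propositions \ref{prop:flat}--\ref{prop:mean}}\label{sec:reduction}

\subsection{Combinatorial expansion and cleaning}

\begin{lem}\label{lem:b}
Let $b_I^+(\ell)$ be the maximum of $|b_I(\ell)|$ over the primes $N\in(Q,2Q)$. For large $Q$, the sum $\sum_\ell b_I^+(\ell)\tau(\ell)/\ell$ is bounded, and it is $O(\eta)$ if $I\ne[n]$.
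\end{lem}

\begin{proof}
Regard the $\lambda(m)$ as symbols subject to the Hecke relations. These relations have nonnegative coefficients, so coefficientwise majorization is preserved under products. Put $X_p=\frac{\log p}{\log z}\sum_{\nu\ge1}p^{-\nu/2}\lambda(p^\nu)$. Each $B_i$ is majorized by $C\eta\prod_{p\le z}(1+X_p)$, with $C$ independent of $\eta$ and $N$. So $W\prod_{i\notin I}B_i$ is majorized by
\[
(C\eta)^{n-|I|}\prod_{p\le z}\Big((1+X_p)^n\sum_{j\ge0}p^{-j}\lambda(p^{2j})\Big).
\]
Apply the linear form $\lambda(m)\mapsto\tau(m)/\sqrt m$. The factor at $p$ becomes $1+O_n(\frac{\log p}{p\log z}+p^{-3/2})$, and the product of these factors is $O_n(1)$.
\end{proof}

Define $\cG_z(J)$ like $\cG(J)$, but with $\sum_pw_i(p)w_j(p)/p$ as the factor attached to the pair $\{i,j\}$. By the prime number theorem, $\cG_z(J)=\cG(J)+O(\eta)+o(1)$.

\begin{lem}\label{lem:clean}
For some $\kappa>0$,
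\[
\sum_f\omega_f\Big|Z_f\prod_{i=1}^n\big(D(f;\phi_i)-\mu_{\phi_i}\big)-\sum_{J\subset I\subset[n]}\cG_z(I\setminus J)\,c_{I,J}[f]\Big|\ll Q^{-\kappa}\Big(1+\sum_f\omega_f\cH(f)\Big).
\]
\end{lem}

\begin{proof}
By trivial bounds, the forms excluded in Lemma \ref{lem:good} contribute $\ll zQ^{-1+\eps}Q^{1-\delta/2}\ll Q^{-\delta/4}$.

For the other forms, compare $\sum_I\xi^I\prod_{i\in I}P_i(f)=\prod_p\exp(\lambda_f(p)\mathbf w_p/\sqrt p)$ with \eqref{eq:gen} for $g(m)=\lambda_f(m)/\sqrt m$. We have $\lambda_f(p)^2-\lambda_f(p^2)=1$ for $p\ne N$, and $\mathbf w_N^2=0$ by admissibility. So the logarithm of the quotient of the two products is $\sum_p\mathbf w_p^2/(2p)$, up to terms with coefficients $O(\sum_{p>z}p^{-3/2})$. Therefore
\[
\sum_{J\subset I}\cG_z(I\setminus J)\,a_J[f]=\prod_{i\in I}P_i(f)+O\Big(z^{-1/2}\prod_{i\in I}(1+|P_i(f)|)\Big).
\]
Multiply by $b_I[f]$ and sum over $I$. The main terms add up to $W(f)\prod_i(P_i(f)+B_i(f))$. Since $W(f)\ll Q^\eps$, the lemma follows from \eqref{eq:split} and Lemma \ref{lem:good}.
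\end{proof}

\subsection{Expanding the Kloosterman sums}
Fix a smooth function $\Upsilon:(0,\infty)\to[0,1]$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Its Mellin transform on $\re s<0$ is $\widetilde\Upsilon(s)=-s^{-1}\int\Upsilon'(x)x^sdx$. This function decays rapidly in vertical strips, and its only pole is at $s=0$, with residue $-1$. For $(d,q)=1$ put
\[
F_{\chi,d}(s)=\frac{d\,G_\chi^2}{\varphi(d)\varphi(q)}\,\gamma(s)\prod_{p\nmid d}\Big(1+\frac{\chi(p)^2p^{2s}}{p-1}\Big)-\one_{\chi\text{ real}}\frac{\chi(-1)}2\widetilde\Upsilon(s),
\]
and put $F_{\chi,d}=0$ if $(d,q)>1$. Define
\begin{align*}
K^\flat(m)&=\frac12\sum_{d\mid m}\mu(d)\sum_{\chi\text{ real}}\chi(-Nm)\,\Upsilon\Big(\frac m{Nq^2d^2}\Big),\\
K^\sharp(m)&=\sum_{d\mid m}\mu(d)\sum_{\chi:\,q\le Q^4}\chi(Nd^2)\overline\chi(m)\,\frac1{2\pi\ii}\int_{(-1+\eta)}F_{\chi,d}(s)\Big(\frac{Nq^2d^2}m\Big)^sds .
\end{align*}

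\begin{lem}\label{lem:K}
For $m\le Q^2$ we have $K(m)=K^\flat(m)+K^\sharp(m)+O(Q^{-1+\eps})$. The function $F_{\chi,d}$ extends holomorphically to $-1<\re s<1/8$. For $q\le Q^4$ and $d\le Q^2$ it satisfies
\begin{equation}\label{eq:F}
F_{\chi,d}(s)\ll\LL_2^3(1+|t|)^{2\re s}
\end{equation}
on the line $\re s=-1+\eta$ and in the rectangle $-1+\eta\le\re s\le1/\LL_2$, $|t|\le Q$.
\end{lem}

\begin{proof}
By orthogonality, $S(m\overline N,1;b)=\varphi(b)^{-1}\sum_{\psi\bmod b}\psi(N)G_\psi G_\psi(m)$. Insert \eqref{eq:Gauss} and write $b=qdr$. This gives
\begin{equation}\label{eq:Kexp}
K(m)=\sum_{\substack{d\mid m\\ N\nmid d}}\frac{\mu(d)d}{\varphi(d)}\sum_{(r,dN)=1}\frac{\mu(r)^2}{\varphi(r)}\sum_{q}\cJ\Big(\frac{\sqrt m}{qdr\sqrt N}\Big)\frac1{\varphi(q)}\sum_{\chi\bmod q}G_\chi^2\,\chi(Nd^2r^2)\overline\chi(m).
\end{equation}
The last average either vanishes or factors over $p^j\,\|\,q$. Each factor is a Kloosterman sum $S(a,1;p^j)$, diminished by $1/(p-1)$ if $j=1$. So the average is $O(q^{1/2+\eps})$. As $\cJ(y)\ll y^2$, the series over $q$ and $r$ converges absolutely. At a cost $O(mQ^{-3+\eps})$, we may restrict to $q\le Q^4$ and drop the condition $N\nmid dr$. Now insert \eqref{eq:Mellin}, sum over $r$, and apply Mellin inversion to $\Upsilon$. This proves the first claim.

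The Euler product in $F_{\chi,d}$ equals $L(1-2s,\psi)$, where $\psi$ is $\chi^2$ taken modulo $qd$, times a product that is holomorphic and bounded in $\re s\le1/8$. It has a pole only if $\chi$ is real. The pole is then at $s=0$, with residue $-\varphi(qd)/(2qd)$. Since $G_\chi^2=\chi(-1)q$ for real $\chi$ and $\gamma(0)=1$, the term with $\widetilde\Upsilon$ cancels it. For $|s|\ge1/(2\LL_2)$, the bound \eqref{eq:F} follows from Lemma \ref{lem:Littlewood} and from $d/\varphi(d),\,q/\varphi(q)\ll\LL_2$. For smaller $|s|$ it follows from the maximum principle.
\end{proof}

Put $\Sigma^\flat_{I,J}=\sum_mc_{I,J}(m)K^\flat(m)/m$, and define $\Sigma^\sharp_{I,J}$ in the same way.

\begin{prop}\label{prop:flat}
We have $\Sigma^\flat_{I,J}=\one_{I=[n]}\,\cT(J)+O(\eta)+o(1)$.
\end{prop}

\begin{prop}\label{prop:sharp}
If $\vec\phi$ is balanced, then $\Sigma^\sharp_{I,J}\ll\LL_2^4/\log Q$. In general, $\E_N|\Sigma^\sharp_{I,J}|\ll\LL_2^4/\sqrt{\log Q}$.
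\end{prop}

\begin{prop}\label{prop:mean}
If $\vec\phi$ is balanced, then
\begin{equation}\label{eq:two}
\Big|\sum_f\omega_f\,c_{I,J}[f]-c_{I,J}(1)\Big|\ll Q^{-\delta/4},\qquad\sum_f\omega_f\cH(f)\ll Q^\eps .
\end{equation}
In general, both bounds hold after applying $\E_N$ to their left sides.
\end{prop}

\subsection{Concluding the proof of Theorems \ref{thm:NT} and \ref{thm:full}}
By Lemmas \ref{lem:root}, \ref{lem:clean} and \ref{lem:K} and Propositions \ref{prop:sharp} and \ref{prop:mean},
\[
\sum_f\omega_fZ_f(1\pm\epsilon_f)\prod_{i=1}^n\big(D(f;\phi_i)-\mu_{\phi_i}\big)=\sum_{J\subset I\subset[n]}\cG_z(I\setminus J)\big(c_{I,J}(1)\pm\Sigma^\flat_{I,J}\big)+r_N .
\]
Here $\E_N|r_N|\to0$, and $r_N\to0$ if $\vec\phi$ is balanced. We have $c_{I,J}(1)=\one_{J=\emptyset}\,b_I(1)$ and $b_{[n]}(1)=1$, while $b_I(1)=O(\eta)$ for $I\ne[n]$ by Lemma \ref{lem:b}. By Proposition \ref{prop:flat}, the sum on the right is therefore $\cM^\pm(\vec\phi)+O(\eta)+o(1)$. The left side does not depend on $\eta$. Letting $Q\to\infty$ and then $\eta\to0$, and using \eqref{eq:weights}, we obtain Theorem \ref{thm:NT}.

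Omitting the terms with $\epsilon_f$ proves Theorem \ref{thm:full}. This uses only Lemmas \ref{lem:b} and \ref{lem:clean} and Proposition \ref{prop:mean}, none of which depends on Theorem \ref{thm:QRH}. \qed

\begin{rem}\label{rem:freeze}
In averages over $N$ we may treat $a_J$ as independent of $N$. Indeed, $a_J$ depends on $N$ only through $\LL$, which lies in a fixed interval of length $1$. For any linear form $\Lambda_N$, Sobolev's inequality bounds $|\Lambda_N(a_J)|$ by the integral of $|\Lambda_N(a_J)|+|\Lambda_N(\partial a_J/\partial\LL)|$ over that interval. Like $a_J$, the derivative is bounded and supported on rough integers $\ll R^{2-2\delta}$. We shall use no other property of it.
\end{rem}

\section{Proof of Propositions \ref{prop:flat} and \ref{prop:sharp}}\label{sec:root}

\subsection{Real characters: Proof of Proposition \ref{prop:flat}}\label{sec:real}
Since $b_I$ and $a_J$ involve disjoint sets of primes,
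\[
\Sigma^\flat_{I,J}=\sum_\ell\frac{b_I(\ell)}\ell\sum_{d_0\mid\ell}\mu(d_0)\sum_{\chi\text{ real}}\chi(-N\ell)\,A_\chi\Big(\frac{Nq^2d_0^2}\ell\Big),
\]
where
\[
A_\chi(Y)=\frac12\sum_m\frac{a_J(m)\chi(m)}m\sum_{d\mid m}\mu(d)\,\Upsilon\Big(\frac m{Yd^2}\Big).
\]

Consider first the trivial character. We have $|A_1(Y)|\le2^n\prod_{j\in J}\sum_p|w_j(p)|/p$, which is bounded independently of $\eta$. For $I\ne[n]$ its contribution is thus $O(\eta)$, by Lemma \ref{lem:b}.

For $I=[n]$, the sequence $b_I$ is the indicator function of the squares up to $z$. Fix $\ell$ and $d_0$, and write $m=\prod_{j\in J}p_j$. Tuples with a repeated prime contribute $O(1/z)$. For the other tuples, $d=\prod_{j\in S}p_j$ with $S\subset J$. Put $y_j=-\log p_j/\LL$ for $j\in S$ and $y_j=\log p_j/\LL$ otherwise. Then $m/d^2=R^{\sum y_j}$ and $\mu(d)=\prod\sgn(y_j)$. By the prime number theorem, $A_1(Nd_0^2/\ell)$ tends to the expression defining $\cT(J)$, with the integral restricted to $|y_j|>\eta$ for all $j$. This limit is $\cT(J)+O(\eta)$, and it does not depend on $\ell$ or $d_0$. By dominated convergence and the identity $\sum_{d_0\mid\ell}\mu(d_0)=\one_{\ell=1}$, the trivial character contributes $\cT(J)+O(\eta)+o(1)$.

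Now let $\chi$ be nontrivial, and put $Y=Nq^2d_0^2/\ell$. Only $q\le Q^{1/2}$ can occur, so $Y\ge q^3Q^{2/5}$. Let $T=Q^\eps$. Let $\beta_\chi$ be the maximum of $\frac12$ and the real parts of the zeros of $L(s,\chi)$ with $|t|\le3T$. By Theorem \ref{thm:QRH}, $\beta_\chi\le7/8$. Mellin inversion on the line $\re s=\beta_\chi-1+\eps$ gives
\[
A_\chi(Y)=\frac1{4\pi\ii}\int\widetilde\Upsilon(s)Y^s\sum_m\frac{a_J(m)\chi(m)}{m^{1+s}}\prod_{p\mid m}(1-p^{2s})\,ds .
\]
The range $|t|>T$ is negligible. Since $-\frac12<\re s<0$, taking logarithms in \eqref{eq:gen} shows that the sum over $m$ is
\[
\ll\prod_{j\in J}\Big(1+\Big|\sum_p\frac{w_j(p)\chi(p)}{p^{1+s}}\Big|\Big).
\]
Restoring the primes $\le z$ and the higher prime powers changes each prime sum by $O(z)$. The completed sum equals
\[
\frac1{\pi\ii}\int_{(2)}\phi_j\Big(\frac{\LL u}{2\pi\ii}\Big)\frac{L'}L(1+s+u,\chi)\,du .
\]
Move the part with $|\im u|\le T$ to $\re u=0$, where $L'/L\ll\log Q$. The rest of the contour is negligible by the decay of $\phi_j$. Hence
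\[
A_\chi(Y)\ll z^nY^{\beta_\chi-1+\eps}\ll z^nQ^{-1/20+\eps}q^{-3(1-\beta_\chi)} .
\]
By Lemma \ref{lem:HB}, there are $O(Q^\eps Z^{3(1-\beta)})$ real characters with $q\le Z$ and $\beta_\chi\ge\beta$. Splitting $q$ dyadically and $\beta_\chi$ into intervals of length $1/\log Q$ gives $\sum_\chi q^{-3(1-\beta_\chi)}\ll Q^\eps$. By Lemma \ref{lem:b}, the nontrivial characters contribute $O(Q^{-1/25})$. \qed

\subsection{A large sieve for rough integers}
Let $1\le X\le Q^2$ be a power of $2$. Let $\alpha$ be a bounded sequence supported on the rough integers of $[X,2X)$. For $\chi$ with $q\le Q^4$ and $j\in\Z$, put $\fq=q(1+|j|)$ and
\[
\alpha^*(\chi,j)=\sup_{|\re s|\le1,\ |t-j|\le1}\Big|\sum_m\frac{\alpha(m)\overline\chi(m)}m\Big(\frac Xm\Big)^s\Big| .
\]
The logarithmic gain in the next lemma comes from the argument of Bombieri and Davenport \cite{BD} and Gallagher \cite{Ga}.

\begin{lem}\label{lem:rough}
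If $0<Y\le XQ^{-\delta/2}$, then
\[
\sum_{\chi,j}\min\big(1,(Y/\fq^2)^{1-\eta}\big)\,\alpha^*(\chi,j)^2\ll(\log Q)^{-2}.
\]
\end{lem}

\begin{proof}
Let $(x_m)$ be supported on the rough integers of an interval of length $H$, and put $S(\theta)=\sum x_me(m\theta)$. Let $r\le z$ be squarefree and prime to $q$, and let $\psi$ modulo $qr$ be induced by $\chi$. By \eqref{eq:Gauss},
\[
q\Big|\sum_mx_m\overline\chi(m)\Big|^2=\Big|\sum_{a\bmod qr}\psi(a)S\Big(\frac a{qr}\Big)\Big|^2 .
\]
Divide by $\varphi(qr)$ and sum over $r$ and over $\chi$ with $q\le P$. We have $\frac q{\varphi(q)}\sum_{r\le z,\,(r,q)=1}\mu(r)^2/\varphi(r)\ge\log z$. So orthogonality and the additive large sieve give
\[
\log z\sum_{\chi:\,q\le P}\Big|\sum_mx_m\overline\chi(m)\Big|^2\ll(H+P^2z^2)\sum_m|x_m|^2 .
\]
By Gallagher's lemma \cite[Theorem 1]{Ga}, it follows for $T\ge1$ that
\begin{equation}\label{eq:hybrid}
\log z\sum_{\chi:\,q\le P}\int_{-T}^T\Big|\sum_mx_m\overline\chi(m)m^{-\ii t}\Big|^2dt\ll\sum_m(m+P^2z^2T)|x_m|^2 .
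\end{equation}

We claim that for $Z\ge1$,
\begin{equation}\label{eq:Z}
\sum_{\fq\le Z}\alpha^*(\chi,j)^2\ll\frac1{\log^2Q}\Big(1+\frac{Z^2z^4}X\Big).
\end{equation}
If $X<z/2$, only $m=1$ can occur, and \eqref{eq:Z} holds because there are $O(Z^2)$ terms. Otherwise $[X,2X)$ contains $O(X/\log z)$ rough integers. By subharmonicity, $\alpha^*(\chi,j)^2$ is at most a constant times the integral of the squared modulus of the polynomial over $|\re s|\le2$, $|t-j|\le2$. The range $\fq\le Z$ is covered by the $O(1/\eta)$ boxes $q\le z^{i+1}$, $1+|j|\le Zz^{-i}$, where $1\le z^i\le\min(Z,Q^4)$. Applying \eqref{eq:hybrid} to each box proves \eqref{eq:Z}.

By \eqref{eq:Z}, the terms with $\fq^2\le Y$ contribute $O((\log Q)^{-2})$. A dyadic range $\fq\asymp Z$ with $Y<Z^2\le Q^{20}$ contributes
\[
\ll(\log Q)^{-2}(Y/Z^2)^{1-\eta}+(Y/X)^{1-\eta}Z^{2\eta}z^4 .
\]
The first terms form a geometric series. The second is at most $Q^{-\delta/3+24\eta}\le Q^{-\delta/12}$. For $Z>Q^{10}$ there are $O(Q^4Z)$ terms, each with $\alpha^*\ll1$, and these ranges contribute $O(Q^{-3})$ in all.
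\end{proof}

\subsection{The remaining terms: Proof of Proposition \ref{prop:sharp}}
In $K^\sharp(\ell m)$ write $d=d_0d_1$ with $d_0\mid\ell$ and $d_1\mid m$. Then
\[
\Sigma^\sharp_{I,J}=\sum_\ell\frac{b_I(\ell)}\ell\sum_{d_0\mid\ell}\ \sum_{\substack{d_1\le Q^2\\ d_1\text{ rough}}}\frac{\mu(d_0d_1)}{d_1}\,\mathcal E_N,
\]
where
\[
\mathcal E_N=\sum_{\chi:\,q\le Q^4}\chi(Nd^2)\overline\chi(\ell d_1)\frac1{2\pi\ii}\int_{(-1+\eta)}F_{\chi,d}(s)(N\nu q^2)^s\sum_m\frac{a(m)\overline\chi(m)}{m^{1+s}}\,ds .
\]
Here $a(m)=a_J(d_1m)$ and $\nu=d_0^2d_1/\ell\ge Q^{-\delta/4}$. We have $\sum1/d_1\ll1$. By Lemma \ref{lem:b}, it suffices to prove the two bounds for $\mathcal E_N$, uniformly in $\ell,d_0,d_1$.

For a part of the $m$-sum with $m\asymp X$, we deform the contour as follows. We move the portion with $q^2(1+|t|)^2<X/(Q\nu)$ to the line $\re s=1/\LL_2$, and join it to the rest by two horizontal segments. By \eqref{eq:F}, at the points of the new contour with $|t-j|\le1$ we have
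\begin{equation}\label{eq:w}
F_{\chi,d}(s)\Big(\frac{Q\nu q^2}X\Big)^s\ll\LL_2^3\,\fw\Big(\frac X{Q\nu\fq^2}\Big),\qquad\fw(x)=\min\big(x^{-1/\LL_2},x^{1-\eta}\big).
\end{equation}
Summing over the powers of two $X\le X_0$ gives, for any $y>0$,
\begin{equation}\label{eq:wsum}
\sum_{X\le X_0}\fw(Xy)\ll\LL_2\min\big(1,(X_0y)^{1-\eta}\big).
\end{equation}

Suppose that $\vec\phi$ is balanced, so that $a_J=a_{J\cap I_1}*a_{J\cap I_2}$ with both factors of length $Q^{1-\delta}$. Sort the pairs $(u,v)$ with $d_1\mid uv$ by the value of $(d_1,u)$. As $d_1$ is squarefree, this writes $a$ as a sum of at most $2^n$ convolutions $\alpha*\beta$. In each, $\alpha$ and $\beta$ are bounded and supported on rough integers up to $Q^{1-\delta}$. Split them into dyadic pieces $\alpha_{X_1}$ and $\beta_{X_2}$. By \eqref{eq:w}, each convolution contributes
\[
\ll\LL_2^3\sum_{X_1,X_2}\sum_{\chi,j}\fw\Big(\frac{X_1X_2}{Q\nu\fq^2}\Big)\big(\alpha_{X_1}^*(\chi,j)^2+\beta_{X_2}^*(\chi,j)^2\big).
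\]
By symmetry it is enough to treat the term with $\alpha$. Sum over $X_2$ using \eqref{eq:wsum}, and then apply Lemma \ref{lem:rough} with $Y=X_1Q^{-\delta}/\nu$. Each of the $O(\log Q)$ values of $X_1$ gives $O(\LL_2^4/\log^2Q)$. This proves the first assertion.

In general, by Remark \ref{rem:freeze}, we may take $a$ to be independent of $N$. Choose $|\theta_N|=1$ with $\theta_N\mathcal E_N=|\mathcal E_N|$. Let $\beta(N)=\overline{\theta_N}N/Q$ on the primes of $(Q,2Q)$, and $\beta=0$ elsewhere. For $|\re s|\le1$ and $|t-j|\le1$, complex conjugation shows that $Q^{-1}|\sum_N\theta_N\chi(N)(N/Q)^s|\le\beta^*(\chi,j)$. The contours do not depend on $N$. Splitting $a$ into dyadic pieces $a_X$, we get
\[
\E_N|\mathcal E_N|\ll\LL_2^3\log Q\sum_{X\le Q^{2-\delta}}\sum_{\chi,j}\fw\Big(\frac X{Q\nu\fq^2}\Big)a_X^*(\chi,j)\,\beta^*(\chi,j).
\]
Lemma \ref{lem:rough} with $Y=X/(Q\nu)$ gives $\sum_{X,\chi,j}\fw\cdot(a_X^*)^2\ll1/\log Q$. By \eqref{eq:wsum} and Lemma \ref{lem:rough} with $Y=Q^{1-\delta}/\nu$, we have $\sum_{X,\chi,j}\fw\cdot(\beta^*)^2\ll\LL_2/\log^2Q$. Cauchy's inequality now gives the second assertion. \qed

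\section{Mean values: Proof of Proposition \ref{prop:mean}}\label{sec:mean}

\subsection{The balanced case and the first bound}
Let $\vec\phi$ be balanced. Then $c_{I,J}=\alpha*\beta$, where $\alpha=b_I*a_{J\cap I_1}$ and $\beta=a_{J\cap I_2}$ are tame of length $Q^{1-\delta}$. By \eqref{eq:Hecke} and Lemma \ref{lem:LS},
\[
\sum_f\omega_f\,c_{I,J}[f]=\sum_{d,u}\mu(d)\frac{\alpha(du)\beta(du)}{du}+O(Q^{-\delta+\eps})=c_{I,J}(1)+O(Q^{-\delta+\eps}).
\]
Next, expand $\cH(f)$ and group the factors according to $I_1$ and $I_2$. By \eqref{eq:Hecke}, each term has the form $|\alpha'[f]\,\beta'[f]|$ with $\alpha',\beta'$ tame of length $Q$. Cauchy's inequality and Lemma \ref{lem:LS} complete the proof of \eqref{eq:two}.

Now let $\vec\phi$ be admissible, and consider the first bound on average. Treating each $\ell$ in the support of $b_I$ separately costs a factor $\sum b_I^+(\ell)\ll z^{n+1}$. By Remark \ref{rem:freeze} we may then replace $c_{I,J}$ by a bounded sequence of length $X=Q^{2-\delta}$ that does not depend on $N$. Apply \eqref{eq:Pet} with $u=1$. Its error term and the moduli $b>Q^{10}$ contribute $O(Q^{-\delta/2+\eps})$. Each remaining $b$ is divisible by $O(1)$ of the primes $N$. For $B\ge Q$, the additive large sieve gives
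\[
\sum_{B\le b<2B}\Big|\sum_{m\le X}x_mS(1,m;b)\Big|\le\sum_{b<2B}\ \sideset{}{^*}\sum_{a\bmod b}\Big|\sum_{m\le X}x_me\Big(\frac{am}b\Big)\Big|\ll B^2\|x\|_2 .
\]
Expanding $J_{k-1}$ in its power series, we find that each dyadic range of $b$ contributes $O(Q^\eps\sqrt X)$ to the sum over $N$. So the average is $O(z^{n+1}Q^{-\delta/2+\eps})$, as required. It remains to bound $\E_N\sum_f\omega_f\cH(f)$.

\subsection{A mean value theorem over levels}\label{sec:MV}
Put $T=Q^\eps$, with $\eps$ small in terms of $\delta$. We write $A\lesssim B$ for $A\ll T^{O(1)}B$, and $A\approx B$ for $A\lesssim B\lesssim A$. Let
\[
S_f(M;V)=\sum_u\frac{\lambda_f(u)}{\sqrt u}V\Big(\frac uM\Big).
\]
We call this a \emph{smooth sum of length $M$} if $V$ is smooth, supported in $[\frac14,1]$, and satisfies $V^{(j)}\ll_jT^j$ for all $j\ge0$.

\begin{prop}\label{prop:MV}
Let $M,Y\ge1$ with $Y^2M\le Q^{2-\delta}$. Let $S_f(M;V)$ be a smooth sum, and let $\alpha$ be tame of length $Y$, with $V$ and $\alpha$ independent of $N$. Then
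\[
\E_N\sum_f\omega_f\,|\alpha[f]\,S_f(M;V)|^2\lesssim1 .
\]
\end{prop}

We extend the average to all levels by positivity and sum over the level first. This is a form of the complementary divisor trick used in \cite{DI,BCL}. The main difficulty is an oversized contribution of Eisenstein type, as in \cite{CLL}. We remove it by choosing a test function whose integrals vanish along two families of horocycles.

Let $G=\mathrm{GL}_2^+(\R)/\R^\times$, and put
\[
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\bar\sn(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad\sa(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
\]
Write $g=\sn(x)\sa(y)\sk$ with $\sk$ a rotation, so that $dg=y^{-2}dx\,dy\,d\sk$ is a Haar measure. We regard $\Gamma_0(N)$ and $\Gamma_\infty=\sn(\Z)$ as subgroups of $G$. The \emph{lift} of a function $F(\fz)$ on the upper half-plane is $g\mapsto(F|_kg)(\ii)$. Let $\cW$ be the lift of $e(\fz)$. Then $\cW(g)=e(x)y^{k/2}e^{-2\pi y}\varrho(\sk)$ for a character $\varrho$, and $f$ lifts to $\sum_m\lambda_f(m)m^{-1/2}\cW(\sa(m)g)$.

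Let $\partial\psi(g)$ and $\bar\partial\psi(g)$ be the derivatives at $x=0$ of $\psi(\sn(x)g)$ and $\psi(\bar\sn(x)g)$. Call $\psi\in C_c^\infty(G)$ a \emph{probe} if it has the following three properties. The matrices in its support, scaled to determinant $1$, have entries $\lesssim1$. We have $\partial^j\psi,\ \bar\partial^j\psi\ll_jT^{O(j+1)}$ for $j\ge0$. Finally,
\begin{equation}\label{eq:horo}
\int_\R\psi(\sn(x)g)\,dx=\int_\R\psi(\bar\sn(x)g)\,dx=0\qquad(g\in G).
\end{equation}
Put $V_\psi(\xi)=\int_G\cW(\sa(\xi)g)\psi(g)\,dg$ for $\xi>0$.

\begin{lem}\label{lem:probe}
Let $\psi$ be a probe, $1\le Y\le Q^{1-\delta/2}$ and $0<M\le Q^{10}$. Let $|\alpha|\le1$ be supported on $[Y,2Y)$. Then
\[
\sum_{\substack{Q<N<2Q\\ N\ \mathrm{prime}}}\sum_f\omega_f\Big|\sum_{u,v}\frac{\alpha(v)\lambda_f(uv)}{\sqrt{uv}}V_\psi\Big(\frac uM\Big)\Big|^2\lesssim Q+\sqrt{YM}+Y^2MQ^{-1+\delta/4}.
\]
\end{lem}

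\begin{proof}
Put $X=YM$, and define on $\Gamma_\infty\backslash G$ the function
\[
\Phi(g)=\sum_v\frac{\alpha(v)}v\sum_{b\in\Z}\psi\big(\sa(M)\sn(b)\sa(v)g\big).
\]
It is supported on $y\approx1/X$. Poisson summation in $b$ and the first condition in \eqref{eq:horo} give
\begin{equation}\label{eq:Phi}
\Phi(g)=\sum_{m\ne0}\Phi_m(y,\sk)e(mx),\qquad\Phi_m(y,\sk)\lesssim\frac{\tau(|m|)}X\Big(1+\frac{|m|}X\Big)^{-2}.
\end{equation}
Hence $\|\Phi\|_2\lesssim1$, and this remains true when $X<1$.

By unfolding, the sum over $u,v$ in the lemma is the integral over $\Gamma_\infty\backslash G$ of $\Phi$ times the lift of $f$. By Bessel's inequality in $L^2(\Gamma_0(N)\backslash G)$, the sum over $f$ is at most a constant times
\[
\Big\|\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\Phi(\gamma\,\cdot)\Big\|_2^2=\int_{\Gamma_\infty\backslash G}\overline{\Phi(g)}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\Phi(\gamma g)\,dg .
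\]
This quantity is nonnegative for every integer $N\ge1$. We sum it over all such $N$ with weight $\Psi(N/Q)$, where $\Psi\ge\one_{[1,2]}$ is smooth and supported in $[\frac12,3]$. The identity coset contributes $\lesssim Q$. Put $\varpi(C)=\sum_{N\mid C}\Psi(N/Q)$ for $C\ne0$, and $\varpi(0)=0$. The other cosets contribute
\begin{equation}\label{eq:off}
\int_{\Gamma_\infty\backslash G}\overline{\Phi(g)}\sum_v\frac{\alpha(v)}v\sum_\gamma\one_{(C,D)=1}\,\varpi(C)\,\psi(\sa(M)\gamma g)\,dg,
\end{equation}
where $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ now runs over the integer matrices of determinant $v$, up to sign. The matrix
\begin{equation}\label{eq:matrix}
\sa(M)\gamma\sn(x)\sa(y)=\begin{pmatrix}MAy&M(Ax+B)\\Cy&Cx+D\end{pmatrix}
\end{equation}
has determinant $\approx1$. So only $|A|\lesssim Y$ and $Q/2\le|C|\lesssim X$ occur, and we may assume $X\ge1$. With $E=Q^{1-\delta/4}/Y$, insert into \eqref{eq:off} the identity
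\begin{equation}\label{eq:Mob}
\one_{(C,D)=1}=\sum_{d\mid(C,D),\ d\le E}\mu(d)\ -\ \one_{(C,D)>E}\sum_{d\mid(C,D),\ d\le E}\mu(d).
\end{equation}

\emph{The second term of \eqref{eq:Mob}.} Suppose $(C,D)=h>E$. Then $h\mid v$, and $\gamma=\sa(1/h)\sn(b)\sa(v/h)\gamma_0$ for a unique $b\in\Z$ and a unique $\gamma_0$ in a fixed set of representatives for $\Gamma_\infty\backslash\Gamma_0(1)$. These terms are therefore
\[
\lesssim\frac1h\int_{\Gamma_\infty\backslash G}|\Phi(g)|\sum_{\gamma_0}|\Phi'(\gamma_0g)|\,dg,
\]
where $\Phi'$ is built like $\Phi$ from the data $(\alpha_h,Y/h,M/h)$. Thus $\|\Phi'\|_2\lesssim1$, and $\Phi'$ is supported on $y\approx h^2/X$. A point of the upper half-plane has $O(1+1/y_0)$ images of height at least $y_0$ under $\Gamma_\infty\backslash\Gamma_0(1)$ \cite[Lemma 2.10]{Iw}. By Cauchy's inequality and unfolding, the last display is $\lesssim h^{-1}\sqrt{X(1+X/h^2)}$. The sum over $E<h<2Y$ is $\lesssim\sqrt X+X/E$, which is acceptable.

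\emph{The first term of \eqref{eq:Mob}.} Fix $v$, a divisor $d\le E$ of $v$, an integer $m\ne0$, a height $y\approx1/X$ and a rotation $\sk$. Put
\[
\Theta=\int_0^1e(-mx)\sum_{\gamma:\ d\mid(C,D)}\varpi(C)\,\psi\big(\sa(M)\gamma\sn(x)\sa(y)\sk\big)\,dx .
\]
We claim that
\begin{equation}\label{eq:Theta}
\Theta\lesssim\tau(|m|)\,(v,m)\,Q/X .
\end{equation}
Since $\int y^{-2}dy\lesssim X$, this and \eqref{eq:Phi} show that the first term of \eqref{eq:Mob} contributes $\lesssim Q$ to \eqref{eq:off}. So the lemma follows from \eqref{eq:Theta}.

If $A=0$, then $|C|\le v<Q/2$ and $\varpi(C)=0$. So we may take $A\ge1$, and then $\gamma=\left(\begin{smallmatrix}A&0\\C&v/A\end{smallmatrix}\right)\sn(B/A)$. Unfolding the integral over $x$ gives
\[
\Theta=\sum_{1\le A\lesssim Y}\ \sum_C\varpi(C)\rho_A(C)I_A(C),\qquad\rho_A(C)=\one_{d\mid C}\sum_{\substack{B\bmod A\\ BC\equiv-v\bmod dA}}e\Big(\frac{mB}A\Big),
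\]
where
\[
I_A(C)=\int_\R\psi\left(\bar\sn\Big(\frac C{MA}\Big)\begin{pmatrix}MAy&MAx\\0&v/A\end{pmatrix}\sk\right)e(-mx)\,dx .
\]
On the support of the integrand, the first column of \eqref{eq:matrix} has size $\approx1$. So $x$ is confined to an interval of length $\lesssim1/X$. It follows that $I_A$ is supported on $|C|\lesssim X$, and that $I_A^{(j)}\ll_jT^{O(j+1)}X^{-1}(MA)^{-j}$. By the second condition in \eqref{eq:horo},
\begin{equation}\label{eq:vanish}
\int_\R I_A(C)\,dC=0 .
\end{equation}

Open $\varpi(C)$ by writing $C=cN$, where $0<|c|\lesssim X/Q$. The $j$th derivative of $N\mapsto\Psi(N/Q)I_A(cN)$ is $\ll_jT^{O(j+1)}(Y/(AQ))^j$. The function $N\mapsto\rho_A(cN)$ has period $dA\le Q^{-\delta/4}AQ/Y$. Hence, in Poisson summation over $N$, the nonzero frequencies are negligible. Let $\rho_A^0(c)$ be the mean of $\rho_A(cN)$ over $N\bmod dA$; it depends only on $(c,dA)$. Up to a negligible error,
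\begin{equation}\label{eq:zero}
\Theta=\sum_{A\lesssim Y}\int_\R I_A(C)\sum_{c\ge1}\frac{\rho_A^0(c)}c\Psi\Big(\frac{|C|}{cQ}\Big)dC .
\end{equation}
For given $B$, the number of $N\bmod dA$ with $d\mid cN$ and $BcN\equiv-v\bmod dA$ is at most $(v,dA)\le d\,(v,A)$. This number depends on $B$ only through $(B,A)$. The sum over $B$ therefore splits into Ramanujan sums, which gives
\[
|\rho_A^0(c)|\le\tau(A)(v,A)(m,A)/A .
\]
By M\"obius inversion, $\rho_A^0(c)=\sum_{h\mid(c,dA)}\rho'_A(h)$ with $\rho'_A(h)\lesssim(v,A)(m,A)/A$. Comparison with an integral gives, uniformly in $h$,
\[
\sum_{c\ge1,\ h\mid c}\frac1c\Psi\Big(\frac{|C|}{cQ}\Big)=\frac1h\int_0^\infty\Psi(x)\frac{dx}x+O\Big(\min\Big(1,\frac Q{|C|}\Big)\Big).
\]
The main term does not depend on $C$, so by \eqref{eq:vanish} it contributes nothing to \eqref{eq:zero}. The error term contributes
\[
\lesssim\frac QX\sum_{A\lesssim Y}\frac{(v,A)(m,A)}A\lesssim\frac QX\,\tau(|m|)\,(v,m).
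\]
This proves \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MV}]
Let $\mathcal P(s)=(s^2-\frac{k^2}4)(s^2-(\frac k2-1)^2)$ and $V_1=\mathcal P(\xi\frac d{d\xi})V$. We first construct a probe $\psi$ with $V_\psi$ close to $V_1$.

Fix a nonzero smooth function $w\ge0$ supported in $[1,2]$, and put $\cW_0(\xi)=\xi^{k/2}\int w(y)y^{k/2-2}e^{-2\pi\xi y}dy$, which is positive. Let $w_0(x)$ be the Fourier transform of $V/\cW_0$, smoothly truncated to $|x|\le T^2$. Put $\psi_0(g)=w_0(x)w(y)\overline{\varrho(\sk)}$. Then $V_{\psi_0}-V$ equals $\cW_0$ times a function all of whose derivatives are negligible.

The commutator of $\partial$ and $\bar\partial$ is a derivative along the diagonal subgroup, and so it commutes with $\partial\bar\partial$. Therefore
\[
\psi:=\partial\bar\partial\bar\partial\partial\,\psi_0=\bar\partial\partial\partial\bar\partial\,\psi_0 .
\]
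These two expressions give the two conditions in \eqref{eq:horo}, so $\psi$ is a probe. On lifts of holomorphic functions, $\partial$ acts as $d/d\fz$ and $\bar\partial$ acts as $-\fz^2d/d\fz-k\fz$. With $\vartheta=\fz\,d/d\fz$, this gives
\[
\bar\partial\partial=-\vartheta(\vartheta+k-1),\qquad\partial\bar\partial=-(\vartheta+1)(\vartheta+k).
\]
Now $\cW(\sa(\xi)g)$ is the lift of $\xi^{k/2}e(\xi\fz)$, on which $\vartheta$ acts as $\xi\frac d{d\xi}-\frac k2$. Integration by parts therefore shows that
\[
V_\psi=\mathcal P\Big(\xi\frac d{d\xi}\Big)V_{\psi_0}=V_1+O_A(Q^{-A}e^{-\xi})\qquad\text{for every }A.
\]

Apply the first identity in \eqref{eq:Hecke}, split $\alpha_d$ dyadically, and use Lemma \ref{lem:probe} with $xM/d$ in place of $M$. For $1\le xM\le Q^{10}$ this gives
\begin{equation}\label{eq:V1}
\E_N\sum_f\omega_f\,|\alpha[f]\,S_f(xM;V_1)|^2\lesssim1+x .
\end{equation}
Since $k$ is even, $\mathcal P$ has no zero in $0<\re s<1$. Hence the function $\mathcal V(x)=\frac1{2\pi\ii}\int_{(1/2)}x^{-s}\mathcal P(s)^{-1}ds$ is $O(\min(x^{-\eps},x^{-3/4}))$. Comparing Mellin transforms, we obtain
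\[
S_f(M;V)=\int_{1/M}^\infty\mathcal V(x)\,S_f(xM;V_1)\,\frac{dx}x .
\]
By the convexity bound for $L(s,f)$ we have $S_f(xM;V_1)\lesssim Q$ for all $x$. So the range $xM>Q^{10}$ contributes $O(1)$ to $S_f(M;V)$, which Lemma \ref{lem:LS} allows us to ignore. On the remaining range, apply Minkowski's inequality and \eqref{eq:V1}.
\end{proof}

\subsection{Absolute moments on average}\label{sec:HB}
By \eqref{eq:split}, $\cH(f)\ll\prod_i(1+|B_i(f)|+|D(f;\phi_i)|)$. Let $M_f(s)$ be the Dirichlet series of $1/L(s,f)$ truncated at $z$, and let $r=\lceil2/\eta\rceil$. By Heath-Brown's identity \cite{HB1}, the series $-(L'/L)(s,f)$ and
\[
\sum_{j=1}^r(-1)^j\binom rjL'(s,f)L(s,f)^{j-1}M_f(s)^j
\]
have the same coefficients up to $Q^2$. Insert this into \eqref{eq:explicit}. Apply a smooth dyadic partition of unity to each variable, and keep only the boxes in which the product of the variables is $\ll Q^{\sigma_i}$. Then separate the variables, here and in $B_i$, by means of
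\[
\hphi_i\Big(\frac{\log m}\LL\Big)=\LL\int_\R\phi_i(\LL x)\,m^{-2\pi\ii x}dx .
\]
The range $|x|>T$ is negligible. On the rest we take absolute values and use $\LL\phi_i(\LL x)\ll\log Q$. After this step the coefficients do not depend on $N$.

It thus suffices to show that $\E_N\sum_f\omega_f\prod_\nu|\alpha^{(\nu)}[f]|\lesssim1$ for a bounded number of tame sequences $\alpha^{(\nu)}$. Their lengths $M_\nu\ge1$ satisfy $\prod M_\nu\le Q^{2-\delta}$. Every factor with $M_\nu>Q^\delta$ is a smooth sum, up to a factor $\log Q$.

If $\prod M_\nu\le Q$, we use Lemma \ref{lem:LS}. Otherwise let $j$ be the least index with $M_1\cdots M_j>Q$. Put $Y_1=\prod_{\nu<j}M_\nu$ and $Y_2=\prod_{\nu>j}M_\nu$, so that $Y_1\le Q$ and $Y_2\le Q^{1-\delta}$. If $M_j\le Q^\delta$, then $M_jY_2\le Q$, and Cauchy's inequality and Lemma \ref{lem:LS} suffice. If $M_j>Q^\delta$, then the $j$th factor is smooth, and
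\[
\min(Y_1,Y_2)^2M_j\le Y_1Y_2M_j\le Q^{2-\delta}.
\]
Attach this factor to the shorter of the two groups and apply Cauchy's inequality. Proposition \ref{prop:MV} bounds that group, and Lemma \ref{lem:LS} bounds the other. This completes the proof of Proposition \ref{prop:mean}. \qed

\section{Random matrix theory: Proof of Theorem \ref{thm:RMT}}\label{sec:RMT}

For equal test functions these moments are computed by cumulants in \cite{HM,C+}, and mixed moments for the full orthogonal group are computed in \cite{CLL}. We instead use the formula for averages of characteristic polynomials (see \cite{CFKRS,BG}), which produces $\cM^\pm(\vec\phi)$ directly.

\begin{lem}\label{lem:RMT}
Let $M\ge2$, and give the variable $t_\nu$ weight $\nu$. Modulo terms of weight at least $2M$,
\begin{multline*}
\E_{\SO(M)}\exp\Big(\sum_{\nu\ge1}t_\nu\Tr U^\nu\Big)=\exp\Big(\sum_{\nu\ge1}\Big(\frac{\nu t_\nu^2}2+t_{2\nu}\Big)\Big)\\
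\times\bigg(1+\frac{(-1)^M}{2\pi\ii}\oint_{|w|=1/2}\frac{w^{M-1}}{1-w^2}\exp\Big(\sum_{\nu\ge1}t_\nu(w^\nu-w^{-\nu})\Big)dw\bigg).
\end{multline*}
\end{lem}

\begin{proof}
By Weyl's integration formula, the $m=\lfloor M/2\rfloor$ numbers $2\cos\theta_l$ form an orthogonal polynomial ensemble. The weight is $d\theta$ for even $M$ and $\sin^2(\theta/2)\,d\theta$ for odd $M$. The monic orthogonal polynomial of degree $j\ge1$, evaluated at $x+x^{-1}$, is respectively
\[
x^j+x^{-j}\qquad\text{or}\qquad\frac{x^{j+1/2}-x^{-j-1/2}}{x^{1/2}-x^{-1/2}} .
\]
Moreover $\det(1-xU)=x^m(1-x)^{M-2m}\prod_{l\le m}(x+x^{-1}-2\cos\theta_l)$. The Heine--Christoffel formula (see \cite{BH}) expresses the average of $r$ characteristic polynomials as the determinant of the orthogonal polynomials of degrees $m,\dots,m+r-1$, divided by a Vandermonde determinant. Here it gives
\[
\E_{\SO(M)}\prod_{i=1}^r\det(1-x_iU)=\frac{\det\big[x_i^{1-l}+(-1)^Mx_i^{M+l-1}\big]_{i,l\le r}}{\prod_{i<j}(x_j+x_j^{-1}-x_i-x_i^{-1})}=\sum_{S\subset[r]}\ \prod_{i\in S}(-x_i)^M\prod_{i<j}\frac1{1-y_iy_j},
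\]
where $y_i=x_i^{-1}$ for $i\in S$ and $y_i=x_i$ otherwise. The last step follows by expanding each row, since a factor of the denominator equals $(y_j^{-1}-y_i^{-1})(1-y_iy_j)$.

Under the scaling $x_i\mapsto\lambda x_i$ of distinct nonzero $x_i$, the term indexed by $S$ is $O(\lambda^{M|S|})$ as $\lambda\to0$. So only $|S|\le1$ matters in degrees below $2M$. For $|x_i|<\frac12$, the residue theorem shows that these terms add up to
\[
\prod_{i<j}\frac1{1-x_ix_j}\bigg(1+\frac{(-1)^M}{2\pi\ii}\oint_{|w|=1/2}\frac{w^{M-1}}{1-w^2}\prod_{i=1}^r\frac{1-x_iw}{1-x_i/w}\,dw\bigg).
\]
This is the lemma for $t_\nu=-\nu^{-1}\sum_ix_i^\nu$. For $r=2M$ the first $2M$ power sums are algebraically independent, so the lemma holds identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RMT}]
By Poisson summation, $Z(U;\phi)=\hphi(0)+\frac2M\sum_{\nu\ge1}\hphi(\nu/M)\Tr U^\nu$. In Lemma \ref{lem:RMT} take $t_\nu=\frac2M\sum_i\xi_i\hphi_i(\nu/M)$, with $\xi_i^2=0$ as before. By admissibility, every monomial of weight at least $2M$ vanishes. As $M\to\infty$,
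\[
\sum_\nu t_{2\nu}\to\frac12\sum_i\xi_i\phi_i(0),\qquad\exp\Big(\sum_\nu\frac{\nu t_\nu^2}2\Big)\to\sum_J\cG(J)\,\xi^J .
\]
The first limit is cancelled by the centering at $\mu_{\phi_i}$. The coefficient of $\xi^J$ in the contour integral, including the factor $1/(2\pi\ii)$, is
\[
\sum_{\substack{(\nu_j)\in\Z^J\\ \sum\nu_j\in\{M,M+2,\dots\}}}\ \prod_{j\in J}\Big(-\frac2M\sgn(\nu_j)\,\hphi_j\Big(\frac{\nu_j}M\Big)\Big).
\]
This is a Riemann sum, and it tends to $\cT(J)$; the parity condition supplies the factor $\frac12$. Taking the coefficient of $\xi^{[n]}$ gives $\cM^\pm(\vec\phi)$.
\end{proof}

\end{document}
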